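\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bfseries Gradient estimates for Feynman-Kac semigroups:\\ the optimal class of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the potentials for which a Feynman-Kac semigroup, on a manifold with Ricci curvature bounded below, satisfies the pointwise $L^1$ gradient estimate that Thompson proved for potentials with bounded derivative. They are exactly the sums of a Lipschitz function and the Laplacian of a Lipschitz function. All bounded measurable potentials and the Coulomb potentials of molecules are of this form. For small times our constant is optimal up to a dimensional factor. The characterization of lower Ricci bounds is extended accordingly.
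\end{abstract}

\section{Introduction}

Let $M$ be a connected $n$-dimensional Riemannian manifold, complete both geodesically and stochastically, with distance $\rho$, Brownian motion $X$ and heat semigroup $P_t=e^{t\Delta/2}$. A function $W$ is called Kato if $\sup_M\int_0^tP_s|W|\,ds\to0$ as $t\downarrow0$, and locally Kato if its restrictions to compact sets are Kato. We consider real potentials $V$ which are locally Kato and whose negative part is Kato. For these,
\[
P^V_tf(x)=\E_x\Big[e^{-\int_0^tV(X_s)ds}f(X_t)\Big]
\]
defines a semigroup on bounded measurable functions; see \cite{AS,Gun12}. Our subject is the inequality
\begin{equation}\label{main}
|\nabla P^V_tf|\le e^{-Kt}P^V_t|\nabla f|+c(t)\,P^V_t|f|.
\end{equation}
We say that it holds if, for all $t>0$ and all bounded Lipschitz $f$, the function $P_t^Vf$ is locally Lipschitz and satisfies \eqref{main} almost everywhere.

For $V=0$ and $c=0$ the inequality is equivalent to $\Ric\ge2K$; see \cite{Wang}. Thompson \cite[Theorem~3.3]{T} proved the same equivalence for $V\in C^1(M)$ bounded below with bounded gradient, with
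\begin{equation}\label{thompson}
c(t)=\|\nabla V\|_\infty\frac{1-e^{-Kt}}{K}.
\end{equation}
He asked whether the assumption on $dV$ can be relaxed to a Kato condition, or removed. For rough potentials, the Lipschitz constant of $P^V_tf$ has been bounded in terms of $\|f\|_\infty$. Priola and Wang \cite{PW} did this for bounded $V$. G\"uneysu \cite{Gun19} did it when $\sup_M\int_0^ts^{-1/2}P_s|V|\,ds\to0$, a condition which Coulomb potentials just fail. These uniform bounds do not give \eqref{main}.

We find exactly when \eqref{main} holds. Define
\[
\Lambda_V(t):=\inf\big\{\Lip\phi+t\Lip\psi\ :\ V=\tfrac12\Delta\phi+\psi\text{ as distributions}\big\}.
\]
This is finite for all $t>0$ or for none. Theorem~\ref{thm:main} states that if $\Ric\ge2K$ and $\Lambda_V$ is finite, then \eqref{main} holds with
\[
c(t)=C_ne^{K^-t}\Lambda_V(t),
\]
where $C_n$ depends only on $n$. Theorem~\ref{thm:nec} gives the converse: if \eqref{main} holds just for $f=1$, with $c$ bounded near $0$, then $\Lambda_V$ is finite. Moreover every non-decreasing admissible $c$ satisfies $c(t)\ge\Lambda_V(t)/8$ for small $t$.

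For example, if $V$ is only bounded and measurable, then $c(t)$ is of order $\sqrt t\,(\sup V-\inf V)$, so $dV$ is eliminated. Potentials with Kato weak derivative are covered, as is the class of \cite{Gun19}. For a molecular Hamiltonian on $\mathbb R^{3N}$ the inequality holds with $K=0$ and $c$ independent of $t$. For Lipschitz $V$ the constant \eqref{thompson}, which we use in the proof, has no dimensional factor. We show that for general $V$ such a factor cannot be avoided.

In Theorem~\ref{thm:ric} we prove, with no prior assumption on the curvature, that the following are equivalent:
\begin{itemize}
\item[(1)] $\Ric\ge2K$ and $\Lambda_V(t)\to0$ as $t\downarrow0$;
\item[(2)] inequality \eqref{main} holds for some function $c$ with $c(t)\to0$ as $t\downarrow0$.
\end{itemize}

Since $dV$ need not exist, we work with integral kernels in place of a derivative formula. A Li-Yau inequality with sharp leading coefficient allows us to write the difference between the two sides of \eqref{main} as a sum of non-negative terms and a small remainder. Adding $\frac12\Delta\phi$ to the potential changes each term by a factor close to one, except at large distances, where the remainder is harmless. Section~\ref{sec:kernel} contains the basic kernel estimates and Section~\ref{sec:stab} the stability estimates. They are combined in Section~\ref{sec:grad}, and the converse statements are proved in Section~\ref{sec:char}.

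Several ingredients have precedents. Removing a Coulomb singularity by a factor $e^\phi$ is standard in the study of atomic eigenfunctions \cite{HHS}. Bridges are used to compare Schr\"odinger and heat kernels in \cite{BDS}. Identity \eqref{energy} below is a form of the conservation of energy along Schr\"odinger bridges; see \cite{CT}. A passage from the Li-Yau inequality to an $L^1$ gradient bound, through two-sided bounds on the time derivative of the kernel, also appears in \cite{Dir}, for heat semigroups and up to a multiplicative constant.

\section{Heat kernel estimates}\label{sec:kernel}

In this section and the next we assume, for some $\Lambda>0$, that
\begin{equation}\label{H}\tag{H}
\Ric\ge2K,\quad|K|\le1,\quad V=\tfrac12\Delta\phi+\psi,\quad|\nabla\phi|,\,|\nabla\psi|,\,|\Delta\psi|\le\Lambda,
\end{equation}
where $\phi,\psi$ are smooth and $\Delta\phi$ is bounded. Such $V$ grows at most linearly, so $P^V_t$ is defined without a Kato condition. Constants $C$, and those implied by $O(\cdot)$, depend only on $n$. In particular they do not depend on $\|\Delta\phi\|_\infty$. All times that occur are bounded by an absolute constant.

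Denote by $p$, $q$ and $k$ the symmetric kernels of $P_t$, $P^\psi_t$ and $P^V_t$, and by $*$ the composition of kernels. Statements about $k$ include $q$ as the case $\phi=0$. Let $\vol(x,r)$ be the volume of the ball $B(x,r)$. Put $\lambda:=\Lambda+\sqrt{|K|}$ and
\begin{align*}
g_t(x,y)&:=\lambda+t^{-1/2}+\rho(x,y)/t,&L_t&:=1+\log(tg_t^2)+\lambda tg_t,\\
S_t(x,y)&:=-\log\big(\vol(x,\sqrt t)\,p_t(x,y)\big),&\En^k_t(x,y)&:=\partial_t\log k_t(x,y)+\psi(x).
\end{align*}
Omitted arguments are $(t,x,y)$. We write
\[
A\preceq A'\qquad\text{for}\qquad|A|\le Ce^{C\lambda tg}A',
\]
so that powers of $\lambda tg$ and $\lambda\sqrt t$ are $\preceq1$. Our statements are unaffected by adding a constant to $\psi$, and we take $\psi(x)=0$ when convenient.

The Gaussian bounds \cite{LY,St} and Hamilton's gradient estimate on complete manifolds \cite{Ko} give
\begin{equation}\label{free}
\frac{2\rho^2}{5t}-C\le S\le\frac{2\rho^2}{3t}+C,\qquad|\nabla\log p_t|\le C\big(t^{-1/2}+\rho/t\big).
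\end{equation}
In particular $e^{\rho^2/15s}p_s\le Cp_{2s}$. By the Bishop-Gromov inequality,
\begin{equation}\label{BG}
\log\vol(z,r)=\log\vol(x,\sqrt t)+O(L)\quad\text{if }\rho(x,z)\le Ctg\text{ and }(2g)^{-1}\le r\le Ctg.
\end{equation}

Under $\E^k$, let $(X_s)_{s\le t}$ be the bridge from $x$ to $y$ formed from $k$, so that $X_s$ has density $k_s(x,\cdot)k_{t-s}(\cdot,y)/k_t(x,y)$. Differentiating the Chapman-Kolmogorov equation gives
\begin{equation}\label{mart}
\partial_t\log k_t=\E^k(\partial_s\log k_s)(X_u,X_{u+s}),\qquad\nabla_x\log k_t=\E^k\nabla_x\log k_s(x,X_s).
\end{equation}
With $\alpha:=\nabla\log k_s(x,\cdot)$ and $\beta:=\nabla\log k_{t-s}(\cdot,y)$, integration by parts gives
\begin{equation}\label{energy}
\partial_t\log k_t=-\E^k\Big[\tfrac12\langle\alpha,\beta\rangle-\tfrac12\langle\nabla\phi,\alpha+\beta\rangle+\psi\Big],
\end{equation}
all functions being evaluated at $X_s$. The first two bounds of Lemma~\ref{lem:rough}, together with cut-off functions, justify \eqref{energy}. The third then justifies \eqref{mart} and the similar operations below.

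We will need the bound
\begin{equation}\label{gauss}
\E^k\exp\big(\rho(X_u,X_{u+s})^2/60s\big)\le Ce^{Csg^2}.
\end{equation}
Whenever it holds we can write
\begin{equation}\label{N}
\rho(X_u,X_{u+s})\le Csg+\sqrt s\,N,\qquad N\ge0,\quad\E^ke^{N^2/60}\le C.
\end{equation}
Since $\lambda\le g$, it follows for fixed $j,m\ge0$ that
\begin{equation}\label{mom}
\E^k\big[(g_s^j\,e^{m\lambda sg_s})(X_u,X_{u+s})\big]\le C(s^{-1/2}+g)^je^{C\lambda sg}.
\end{equation}
For the kernel $p$ with $u=0$ and $s=t/2$, the left side of \eqref{gauss} is at most $Cp_{3t/2}/p_t$, so \eqref{gauss} holds by \eqref{free}. Identity \eqref{energy} then yields
\begin{equation}\label{freet}
|\partial_t\log p_t|\le Cg^2.
\end{equation}

\begin{lemma}\label{lem:rough}
For $t\le4$,
\[
|\log(k_t/p_t)+t\psi(x)|\le C\Lambda tg,\qquad\nabla_x\log(k_t/p_t)\preceq\Lambda tg^2,\qquad\En^k-\partial_t\log p_t\preceq\Lambda tg^3.
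\]
\end{lemma}

\begin{proof}
Put $\Psi_t:=\phi-\phi(y)-t\psi$. Then $u_t:=e^{-\Psi_t}k_t(\cdot,y)$ is the fundamental solution of $\partial_tu=\frac12\Delta u+\mathcal Ru$, where
\[
\mathcal Ru=\langle\nabla\Psi_t,\nabla u\rangle+\tfrac12\big(|\nabla\Psi_t|^2-t\Delta\psi\big)u
\]
has bounded coefficients. Let $0<\delta\le1$ and $A:=\Lambda^2/\delta$. From $p_s=p_{\delta s}*p_{(1-\delta)s}$ and \eqref{free} we get
\[
p_s+\sqrt{\delta s}\,|\nabla p_s|\le Cp_{(1+\delta)s},\qquad|\mathcal Rp_s|\le C\big(\sqrt{A/s}+A\big)p_{(1+\delta)s}.
\]
The convolution powers in time of $C(\sqrt{A/s}+A)$ have sum at most $C\sqrt{A/s}\,e^{CAs}$. Expanding $u$ in the series with terms $\int p_{s_0}*\mathcal Rp_{s_1}*\dots*\mathcal Rp_{s_j}$, integrated over $s_0+\dots+s_j=t$, we obtain
\[
|u_t-p_t|+\sqrt{\delta t}\,|\nabla(u_t-p_t)|\le C\sqrt{At}\,e^{CAt}p_{(1+\delta)t}.
\]
At a given point choose $\delta=\max\{(tg^2)^{-1},\Lambda/g\}$. Then $\sqrt{\delta t}\ge1/g$, and both $At$ and $\sqrt{At}$ are at most $\Lambda tg$. By \eqref{freet}, the right side is at most $C\Lambda tg\,e^{C\Lambda tg}p_t$. This gives the upper bound in the first claim. The lower bound follows from the upper bound for $-V$: by the Cauchy-Schwarz inequality for the Brownian bridge, the product of the kernels for $V$ and $-V$ is at least $p_t^2$. The second claim now follows as well.

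For the third, subtract \eqref{energy} for $p$ from \eqref{energy} for $k$, with $s=t/2$ and $\psi(x)=0$. Put $\tilde g:=g+\rho(x,X_s)/t$. The law of $X_s$ under $\E^k$ has density $\exp O(\Lambda t\tilde g)$ with respect to its law under $\E^p$. By the second claim the difference is therefore at most $C\E^p[\Lambda t\tilde g^3e^{C\lambda t\tilde g}]$ in absolute value. Now apply \eqref{mom}.
\end{proof}

The next two lemmas give bounds without the factor $e^{C\lambda tg}$.

\begin{lemma}\label{lem:ent}
For $t\le2$ and $\sigma:=(2g)^{-2}$,
\begin{equation}\label{ent}
(t-2\sigma)\En^k+\frac14\int_\sigma^{t-\sigma}\E^k|\alpha+\beta-2\nabla\phi|^2ds=S+O(L).
\end{equation}
In particular $\En^k\le Cg^2$.
\end{lemma}

\begin{proof}
Let $\psi(x)=0$. By Lemma~\ref{lem:rough}, $e^{\rho(z,w)^2/30s-s\psi(z)}k_s(z,w)\le Ce^{C\lambda^2s}k_{2s}(z,w)$. Hence
\begin{equation}\label{pre}
\E^k\exp\big(\rho(X_u,X_{u+s})^2/30s-s\psi(X_u)\big)\le Ce^{C\lambda^2s}k_{t+s}/k_t.
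\end{equation}
The right side is at most $Ce^{Csg^2+C\lambda tg}$, by Lemma~\ref{lem:rough} and \eqref{freet}. Jensen's inequality gives $\E^k\rho(x,X_s)^2\le Cs(1+sg^2+\lambda tg)$, and so $\E^k|\psi(X_s)|\le C\lambda g$.

Put $H(s):=\E^k[\log k_{t-s}(X_s,y)-\log k_s(x,X_s)]$. The density $m$ of $X_s$ satisfies $\partial_sm=\frac12\divv(m(\alpha-\beta))$. By \eqref{mart} and \eqref{energy},
\[
H'(s)=\tfrac12\E^k|\alpha-\beta|^2-2\En^k=2\En^k+\tfrac12\E^k|\alpha+\beta-2\nabla\phi|^2+O(\lambda g).
\]
With $r=\rho(x,z)$, Lemma~\ref{lem:rough}, \eqref{free} and \eqref{freet} give
\begin{align*}
\log k_\sigma(x,z)&=-\log\vol(x,\sqrt\sigma)+O(1+r^2/\sigma),\\
\log k_{t-\sigma}(z,y)&=\log p_t(x,y)+O(1+\lambda tg+r^2/\sigma).
\end{align*}
Thus $H(\sigma)=-S+O(L)$, by \eqref{BG}. Exchanging $x$ and $y$ gives $H(t-\sigma)=S+O(L)$, since $t\psi(y)=O(L)$. Integrating $H'$ proves \eqref{ent}. The last claim follows because $\sigma\le t/4$ and $S,L\le Ctg^2$.
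\end{proof}

\begin{lemma}
The bounds \eqref{gauss}--\eqref{mom} hold whenever $0\le u<u+s\le t\le1$.
\end{lemma}

\begin{proof}
Let $\psi(x)=0$. By Lemma~\ref{lem:ent} the right side of \eqref{pre} is at most $Ce^{Csg^2}$. This settles the case $u=0$, which in turn gives $\E^ke^{s\psi(X_u)}\le\E^ke^{s\Lambda\rho(x,X_u)}\le Ce^{Csg^2}$. The general case follows from \eqref{pre} by the Cauchy-Schwarz inequality.
\end{proof}

We use the Li-Yau inequality in a linear form. For $\xi\in T_xM$ put
\[
a^k_t(x,y):=\En^k_t-\langle\xi,\nabla_x\log k_t\rangle+\tfrac12|\xi|^2,\qquad h_t(x,y):=g_t(x,y)+|\xi|.
\]
By \eqref{mart} we have $a^k_t=\E^ka^k_s(x,X_s)$. According to \cite[Theorem~1.2]{LY}, with the radius tending to infinity, every positive solution of $\partial_tu=\frac12\Delta u-\psi u$ satisfies
\[
\frac1{2\theta}|\nabla\log u|^2\le\partial_t\log u+\psi+C\Big(\frac1t+\|\nabla\psi\|_\infty^{2/3}+\|\Delta\psi\|_\infty^{1/2}+\frac{|K|}{\theta-1}\Big),\qquad1<\theta\le2.
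\]
Taking $\theta=1+\lambda/(\lambda+|\xi|)$ and using Young's inequality, we get
\begin{equation}\label{LYq}
a^q\ge-C\big(1/t+\lambda^2+\lambda|\xi|\big),\qquad t\le1.
\end{equation}
So the next lemma applies to $q$. Proposition~\ref{prop:LY} will show that it applies to $k$.

\begin{lemma}\label{lem:LY}
Suppose $a^k\ge-C(1/t+\lambda h)$ for all $t\le1$ and all $x,y,\xi$. Then for $0<s<t\le1$ we have $|\nabla_x\log k_t|^2+|\En^k|\le Cg^2$ and
\begin{gather}
\tfrac12|\nabla_x\log k_t|^2\le\En^k+C(1/t+\lambda g),\label{LY}\\
\E^k|\alpha+\beta|^2\le C\big(1/s+1/(t-s)+\lambda g\big),\label{fisher}\\
t\En^k=S+O(L).\label{ES}
\end{gather}
\end{lemma}

\begin{proof}
The first claim and \eqref{LY} follow from $\En^k\le Cg^2$ on taking $\xi=\nabla_x\log k_t$. Next apply \eqref{LY} to $\alpha$ and $\beta$ at the point $X_s$ and take expectations. By \eqref{mart}, \eqref{energy} and \eqref{mom} the terms involving $\partial_t\log k_t$ and $\psi$ cancel, leaving
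\[
\E^k|\alpha+\beta|^2\le2\E^k\langle\nabla\phi,\alpha+\beta\rangle+C\big(1/s+1/(t-s)+\lambda g\big).
\]
This implies \eqref{fisher}. Substituting it into \eqref{ent} gives \eqref{ES}.
\end{proof}

\section{Stability estimates}\label{sec:stab}

We now compare $k$ with $q$, for $t\le1$. The first step improves the relative error $\Lambda tg$ of Lemma~\ref{lem:rough} to $\Lambda\sqrt t$.

\begin{lemma}\label{lem:ratio}
We have $k_t/q_t-1\preceq\Lambda\sqrt t$. For $s<t$, the law of $X_s$ under $\E^k$ has a density with respect to its law under $\E^q$ whose value at $z$ differs from $1$ by at most $C\Lambda\sqrt t\,e^{C\lambda tg+C\lambda\rho(x,z)}$.
\end{lemma}

\begin{proof}
By Duhamel's formula and integration by parts,
\begin{equation}\label{duh}
k_t-q_t=\frac12\int_0^t\int_M\big\langle\nabla\phi,\nabla_z\big(q_s(x,z)k_{t-s}(z,y)\big)\big\rangle\,dz\,ds.
\end{equation}
Write $k_\tau(\cdot,y)=e^{\phi-\phi(y)}w_\tau$. The term in which the gradient falls on $e^\phi$ contributes at most $\Lambda^2tk_t\preceq\Lambda\sqrt t\,q_t$. For the other term we use
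\[
w_\tau=q_\tau(\cdot,y)+\int_0^\tau q_u*F_{\tau-u}\,du,\qquad F_\tau:=\langle\nabla\phi,\nabla w_\tau\rangle+\tfrac12|\nabla\phi|^2w_\tau.
\]
Lemma~\ref{lem:rough} gives $|F_\tau|\le C\Lambda(g_\tau e^{C\lambda\tau g_\tau}q_\tau)(\cdot,y)$. By the Cauchy-Schwarz inequality, \eqref{mom} and \eqref{fisher} for $q$,
\[
\int_Me^{\Lambda\rho(x,z)}\big|\nabla_z\big(q_s(x,z)q_u(z,z')\big)\big|\,dz\le C(s^{-1/2}+u^{-1/2})\big(e^{C\lambda(s+u)g_{s+u}}q_{s+u}\big)(x,z').
\]
Using \eqref{mom} again to integrate in $z'$, we find that the rest of \eqref{duh} is
\[
\preceq\Lambda q_t\int_0^t\Big(s^{-1/2}+(t-s)^{-1/2}+\Lambda\int_0^{t-s}(s^{-1/2}+u^{-1/2})\big(g+(t-s-u)^{-1/2}\big)du\Big)ds.
\]
The integral is at most $C\sqrt t\,(1+\Lambda tg)\preceq\sqrt t$, which proves the first claim. The density in the second is $(k/q)_s(x,z)\,(k/q)_{t-s}(z,y)\,(q/k)_t(x,y)$, and $q_t/k_t\preceq1$ by Lemma~\ref{lem:rough}.
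\end{proof}

To compare derivatives we halve the time repeatedly, until Lemma~\ref{lem:rough} is accurate enough. Given $h\ge g$, choose $\sigma=2^{-J}t$ in $(\frac12h^{-2},h^{-2}]$, and let $\sum_s$ denote the possibly empty sum over $s=2\sigma,4\sigma,\dots,t$. Splitting the sum at $s=1/(\lambda h)$ shows that, for $j=0,1$,
\begin{equation}\label{sum}
\sum_ss^{-1/2}\big(1+\log(sh^2)\big)^je^{C\lambda sh}\le C'h+C't^{-1/2}\big(1+\log(th^2)\big)^je^{C'\lambda th}.
\end{equation}

\begin{proposition}\label{prop:a}
For all $\xi\in T_xM$,
\[
|a^k-a^q|\le C\Lambda h+C\Lambda\sqrt t\,e^{C\lambda th}\big(|a^q|+1/t\big).
\]
\end{proposition}

\begin{proof}
Put $F_s:=|a^q_s(x,X_s)|+1/s$. We claim that for each fixed $m$,
\begin{equation}\label{trunc}
\E^q\big[e^{m\lambda\rho(x,X_s)}F_s\big]\le Ce^{C\lambda sh}\big(|a^q_t|+1/s\big).
\end{equation}
Since $a^q_s(x,X_s)$ has mean $a^q_t$, the lower bound \eqref{LYq} gives $\E^qF_s\le a^q_t+C(1/s+\lambda h)$. This is the case $m=0$. With $N$ as in \eqref{N}, the weight is at most $e^{C\lambda sh}$ on $\{N\le11\sqrt s\,h\}$. The complementary event has probability at most $Ce^{-2sh^2}$, and $F_s\le Ch_s(x,X_s)^2$. By the Cauchy-Schwarz inequality and \eqref{mom}, it contributes at most $C(1/s+h^2)e^{C\lambda sh-sh^2}\le Ce^{C\lambda sh}/s$. This proves \eqref{trunc}.

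Let $d_t:=a^k_t-a^q_t$. By \eqref{mart},
\[
d_t(x,y)=\E^kd_{t/2}(x,X_{t/2})+R_t(x,y),\qquad R_t:=(\E^k-\E^q)\,a^q_{t/2}(x,X_{t/2}).
\]
Lemma~\ref{lem:ratio} and \eqref{trunc} give $|R_t|\le\eps(|a^q_t|+1/t)$, where $\eps:=C\Lambda\sqrt t\,e^{C\lambda th}$. Iterating with the Markov property,
\[
d_t=\E^kd_\sigma(x,X_\sigma)+\sum_s\E^kR_s(x,X_s).
\]
By Lemma~\ref{lem:rough} and \eqref{mom}, the first term is $O(\Lambda\sigma h^3)=O(\Lambda h)$. In the others, insert the bound on $R_s$ and use Lemma~\ref{lem:ratio} and \eqref{trunc} once more:
\[
\E^k|R_s(x,X_s)|\le C\Lambda\sqrt s\,e^{C\lambda sh}\E^k\big[e^{C\lambda\rho(x,X_s)}F_s\big]\le C(1+\eps)\Lambda\sqrt s\,e^{C\lambda sh}\big(|a^q_t|+1/s\big).
\]
Now sum over $s$, using \eqref{sum}. The factor $1+\eps$ is absorbed by enlarging the constants, because $\eps\le Ce^{C\lambda th}$ and $\Lambda h\,\eps\le e^{\lambda th}\eps/t$.
\end{proof}

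\begin{proposition}\label{prop:LY}
We have $a^k\ge-C(1/t+\lambda h)$. Hence the conclusions of Lemma~\ref{lem:LY} hold for $k$.
\end{proposition}

\begin{proof}
Let $\tau:=\min\{t,1/(\lambda h)\}$, so that $h^{-2}\le\tau\le\lambda^{-2}$. For real $a$ and $\eps\ge0$ we have $a-\eps|a|\ge-\eps^2|a|-(1+\eps)a^-$. Thus Proposition~\ref{prop:a}, \eqref{LYq} and $|a^q_\tau|\le Ch_\tau^2$ give
\[
a^k_\tau\ge-Ce^{C\lambda\tau h_\tau}\big(\Lambda^2\tau h_\tau^2+1/\tau+\lambda h_\tau\big)
\]
at every pair $(x,z)$. Put $z=X_\tau$ and take expectations. By \eqref{mom}, and since $\lambda\tau h\le1$, we get $a^k_t\ge-C(\Lambda^2\tau h^2+1/\tau+\lambda h)\ge-C(1/t+\lambda h)$.
\end{proof}

\begin{proposition}\label{prop:E}
For $t=1$ we have $|\En^k-\En^q|\le C\Lambda g+C\Lambda e^{C\lambda g}(1+\log g)$.
\end{proposition}

\begin{proof}
For $t\le1$ let $d_t:=\En^k_t-\En^q_t$ and
\[
F(z):=\tfrac12(\partial_t\log q)_{t/2}(x,z)+\tfrac12(\partial_t\log q)_{t/2}(z,y)-\partial_t\log q_t(x,y).
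\]
By \eqref{mart} we have $\E^qF(X_{t/2})=0$ and
\begin{equation}\label{rec}
d_t(x,y)=\tfrac12\E^k\big[d_{t/2}(x,X_{t/2})+d_{t/2}(X_{t/2},y)\big]+R_t(x,y),\qquad R_t:=(\E^k-\E^q)F(X_{t/2}).
\end{equation}
Let $D:=B(x,C_0tg)$. Since $|F(z)|\le C(g+\rho(x,z)/t)^2$, it follows from \eqref{N} and \eqref{mom} that, for $C_0$ large,
\[
\E^q\big[e^{C\lambda\rho(x,X_{t/2})}|F(X_{t/2})|;\,X_{t/2}\notin D\big]\preceq g^2e^{-tg^2}\le1/t.
\]
Let $m$ be the density of $X_{t/2}$ under $\E^q$. On $D$ we have $tF=-\log(m\vol(x,\sqrt t))+O(L)$, by \eqref{ES}, \eqref{BG} and Lemma~\ref{lem:rough}. By Jensen's inequality,
\[
\int_Dm\log^+\frac1{m\vol(x,\sqrt t)}\le\log\Big(1+\frac{\vol(x,C_0tg)}{\vol(x,\sqrt t)}\Big)\le CL.
\]
Hence $\E^q|F|=2\E^qF^+\preceq L/t$. Applying Lemma~\ref{lem:ratio} on $D$ and on its complement, we get $R_t\preceq\Lambda t^{-1/2}(1+\log(tg^2))$.

Now take $t=1$ and $h=g$, and iterate \eqref{rec} down to time $\sigma$. This expresses $d_1$ as an average of terms $\E^kd_\sigma(X_u,X_{u+\sigma})$ plus, for each dyadic $s$, an average of terms $\E^kR_s(X_u,X_{u+s})$. By Lemma~\ref{lem:rough} and \eqref{mom}, the former are $O(\Lambda\sigma g^3)=O(\Lambda g)$. By \eqref{mom} and the inequality $\log(sg_s^2)\le\log(sg^2)+g_s^2/g^2$, the latter are bounded by $C\Lambda s^{-1/2}e^{C\lambda sg}(1+\log(sg^2))$. The result follows from \eqref{sum}.
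\end{proof}

\section{Gradient estimates}\label{sec:grad}

\begin{proposition}\label{prop:smooth}
Assume \eqref{H}, and let $f\ge0$ be Lipschitz with compact support. Then
\[
|\nabla P^V_1f|\le e^{-K}P^V_1|\nabla f|+C\Lambda P^V_1f.
\]
\end{proposition}

\begin{proof}
Fix $x$ and a unit vector $v\in T_xM$, and take $t=1$ and $\psi(x)=0$. All functions and integrals below are in the variable $y$. Put
\[
\mathcal D^k(f):=e^{-K}\int k|\nabla f|-\int f\,\partial_vk.
\]
We must show that $\mathcal D^k(f)\ge-C\Lambda\int kf$. For $q$ this is Thompson's inequality, with constant \eqref{thompson}, which extends to the present $\psi$ and $f$ by truncating $\psi$ and smoothing $f$.

\emph{Step 1: a majorant for the gradients.} Let $G_0:=(2S+C+\lambda^2)^{1/2}$ and $\eta:=\lambda+(1+\log G_0)/G_0$. By \eqref{free}, for a suitable $C$ the function $G_0$ is at least $1$, is comparable to $g$, and satisfies $|\nabla G_0|\le C$. Also $L$ is comparable to $\eta g$. By \eqref{LY} and \eqref{ES} we can choose $C_1$ so that $G:=G_0+C_1\eta$ satisfies
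\begin{equation}\label{G}
|\nabla_x\log k|,\ |\nabla_y\log k|\le G-\eta,\qquad\En^k=\tfrac12G^2+O(\eta G),\qquad|\nabla G|\le C,
\end{equation}
and the same holds for $q$. Put $\eps:=C_2\Lambda e^{C_2\lambda G}$. For $C_2$ large and every unit vector $e$ at $x$ or at $y$, we have
\begin{equation}\label{stab}
\begin{gathered}
|k/q-1|\le\eps,\qquad|\En^k-\En^q|\le(C_2\Lambda+\eps\eta)G,\\
|\partial_e\log(k/q)|\le C_2\Lambda+\eps(G-\partial_e\log q).
\end{gathered}
\end{equation}
The first two bounds are Lemma~\ref{lem:ratio} and Proposition~\ref{prop:E}. For the third, take $\xi=Ge$, exchanging $x$ and $y$ if $e\in T_yM$. Then $G\,\partial_e\log(k/q)=(\En^k-\En^q)-(a^k-a^q)$. By \eqref{G}, and since $\psi(y)=O(\eta G)$,
\[
a^q=G(G-\partial_e\log q)+O(\eta G),\qquad|a^q|+1+\log g\le CG(G-\partial_e\log q).
\]
So the third bound follows from Propositions~\ref{prop:a} and~\ref{prop:E}.

\emph{Step 2: a decomposition of $\mathcal D^k$.} Put $G':=G+(C_2+1)\Lambda$ and
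\[
Y^k:=\frac{\nabla\log k-\nabla\phi}{G'},\qquad Y^q:=\frac{\nabla\log q}{G}.
\]
Both fields have length at most $1$. By the equation for $k$,
\begin{align*}
b^k&:=\frac{\divv(kY^k)}k=\frac{2\En^k+2\psi-\langle\nabla\phi,\nabla\log k\rangle-\langle Y^k,\nabla G\rangle}{G'},\\
b^q&:=\frac{\divv(qY^q)}q=\frac{2\En^q+2\psi-\langle Y^q,\nabla G\rangle}{G}.
\end{align*}
From \eqref{G} and \eqref{stab} we get $|Y^k-Y^q|\le C\eps$ and
\begin{equation}\label{b}
b^k=G+O(\eta),\qquad|b^k-b^q|\le C(\Lambda+\eps\eta).
\end{equation}
With $\gamma:=(e^{-K}-1)G$, integration by parts gives
\begin{equation}\label{dec}
\begin{gathered}
\mathcal D^k(f)=e^{-K}\int k\big(|\nabla f|+\langle Y^k,\nabla f\rangle\big)+\int kf\,c^k,\\
c^k:=\gamma+(G-\partial_v\log k)+e^{-K}(b^k-G),
\end{gathered}
\end{equation}
and likewise for $q$.

\emph{Step 3: comparison.} Put $\omega:=\min\{1,C_3\eps\}$ and $\chi:=1-\omega$, with $C_3$ large. Then $|\nabla\chi|\le C\lambda\omega$, and $q\le2k$ where $\chi>0$. Moreover $k-\chi q=\vartheta\omega k$ for a function $\vartheta$ with values in $[\frac12,2]$. For unit $e\in T_yM$, \eqref{stab} gives $1-\langle Y^k,e\rangle\ge(1-\eps)(G/G')(1-\langle Y^q,e\rangle)$, and $G/G'\ge1-C\eps$. Consequently
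\begin{align*}
k\big(|\nabla f|+\langle Y^k,\nabla f\rangle\big)&\ge\chi q\big(|\nabla f|+\langle Y^q,\nabla f\rangle\big)\\
&\ge q\big(|\nabla(\chi f)|+\langle Y^q,\nabla(\chi f)\rangle\big)-C\lambda\omega kf.
\end{align*}
Similarly $k(G-\partial_v\log k)\ge\chi q(G-\partial_v\log q)-C\Lambda k$. Where $\chi=0$, both comparisons use only the non-negativity of the left side. Together with \eqref{b} this yields
\[
kc^k-\chi qc^q\ge(\vartheta\gamma\omega-C\eta\omega-C\Lambda)k.
\]
Substituting into \eqref{dec} and using $\mathcal D^q(\chi f)\ge-C\Lambda\int\chi qf$, we obtain
\[
\mathcal D^k(f)\ge-\int kf\,\big(C\Lambda+(C\eta-\vartheta\gamma)\omega\big).
\]

\emph{Step 4: the remainder.} If $C_2\lambda G\le\frac12(1+\log G)$ then $\omega\le C\Lambda\sqrt G$. Otherwise $\eta\le C\lambda$. In both cases $\eta\omega\le C\Lambda+C\lambda\omega$. It remains to show that $(C_4\lambda-\vartheta\gamma)\omega\le C\Lambda$ for a given constant $C_4$.

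We always have $-\gamma\le C\lambda$. Indeed $\gamma\ge0$ if $K\le0$, while for $K>0$ Myers' theorem gives $G\le C(\lambda+K^{-1/2})$. This settles the case $\sqrt{|K|}\le\Lambda$. Otherwise $\lambda\le2\sqrt{|K|}\le2$. At points where $\lambda G\le C_5$ we have $\omega\le C\Lambda$, which suffices. For $C_5$ large these are all points if $K>0$. If $K<0$ and $\lambda G>C_5\ge8C_4$, then $\vartheta\gamma\ge|K|G/2\ge\lambda^2G/8\ge C_4\lambda$.
\end{proof}

We return to the potentials of the introduction.

\begin{theorem}\label{thm:main}
There is a constant $C_n$, depending only on $n$, with the following property. If $\Ric\ge2K$ and $\Lambda_V$ is finite, then for all $t>0$ and all bounded Lipschitz $f$ the function $P_t^Vf$ is Lipschitz, and almost everywhere
\[
|\nabla P^V_tf|\le e^{-Kt}P^V_t|\nabla f|+C_ne^{K^-t}\Lambda_V(t)\,P^V_t|f|.
\]
\end{theorem}

\begin{proof}
Suppose first that $|K|t\le1$. Dividing the metric by $t$ and multiplying $V$ by $t$, we may assume $t=1$. Let $V=\frac12\Delta\phi_0+\psi_0$ with $\Lip\phi_0+\Lip\psi_0<\Lambda_0$. Put $\psi:=P_1\psi_0$ and $\phi:=\phi_0-\int_0^1P_s\psi_0\,ds$, so that $V=\frac12\Delta\phi+\psi$. For Lipschitz $w$ and $s\le1$ we have $\Lip P_sw\le e^{-Ks}\Lip w$ and, by \eqref{free} and \eqref{freet}, $|\Delta P_sw|\le Cs^{-1/2}\Lip w$. Hence $V_\delta:=\frac12\Delta P_\delta\phi+\psi$ satisfies \eqref{H} with $\Lambda=C\Lambda_0$, for every $\delta\in(0,1]$.

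As $\delta\downarrow0$, we have $\nabla P_\delta\phi\to\nabla\phi$ boundedly and in $L^2_{\rm loc}$, and $V_\delta\to V$ in $L^1_{\rm loc}$. Writing $dB$ for the It\^o differential of $X$, we have
\begin{equation}\label{ito}
\frac12\int_0^r\Delta\phi(X_s)\,ds=\phi(X_r)-\phi(x)-\int_0^r\langle\nabla\phi(X_s),dB_s\rangle
\end{equation}
with $P_\delta\phi$ in place of $\phi$. The right side converges in probability, uniformly in $r\le1$. The increments of the left side over intervals away from $0$ converge to those for $\phi$, since $X_s$ then has locally bounded density. As $V$ is locally Kato, $V(X_s)$ is almost surely integrable in $s$, so \eqref{ito} holds for $\phi$ itself. The formula also shows that $\exp(-\int_0^1V_\delta(X_s)ds)$ is bounded in $L^2$, locally uniformly in $x$. Thus $P^{V_\delta}_1w\to P^V_1w$ pointwise and locally boundedly for bounded $w$, and Proposition~\ref{prop:smooth} passes to the limit. Cut-off functions and the splitting $f=f^+-f^-$ extend it to all bounded Lipschitz $f$. Finally let $\Lambda_0\downarrow\Lambda_V(1)$.

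If $|K|t>1$, write $t=m\tau$ with $m\in\mathbb N$ and $\frac12<|K|\tau\le1$. Applying the inequality $m$ times gives the constant $C\Lambda_V(\tau)\sum_{j<m}e^{-Kj\tau}\le Ce^{K^-t}\Lambda_V(t)$.
\end{proof}

\begin{proposition}\label{prop:ex}
Suppose $\Ric\ge2K$ and $K^-t\le1$.
\begin{itemize}
\item[\rm(a)] If $|V(x)-V(y)|\le A\rho(x,y)^\nu$ with $0\le\nu\le1$, then $\Lambda_V(t)\le CAt^{(1+\nu)/2}$.
\item[\rm(b)] If $V\in W^{1,1}_{\rm loc}$, then $\Lambda_V(t)\le C\sup_M\int_0^tP_s|dV|\,ds$.
\item[\rm(c)] In general, $\Lambda_V(t)\le C\sup_M\int_0^{2t}s^{-1/2}P_s|V|\,ds$.
\item[\rm(d)] If $M=\mathbb R^{3N}$ and $V$ is a finite linear combination of functions $|x_i-R|^{-1}$, $R\in\mathbb R^3$, and $|x_i-x_j|^{-1}$, then $\Lambda_V$ is bounded on $(0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
With $U_s:=\int_0^sP_rV\,dr$ we have $V=-\frac12\Delta\big(t^{-1}\int_0^tU_s\,ds\big)+U_t/t$. Therefore
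\begin{equation}\label{U}
\Lambda_V(t)\le2\sup_{s\le t}\Lip U_s.
\end{equation}
Now (a) and (c) follow from $|\nabla p_s|\le Cs^{-1/2}p_{2s}$. For bounded $V$, (b) follows from $|\nabla P_sV|\le e^{-Ks}P_s|dV|$. It extends by truncation, since the Arzel\`a-Ascoli theorem makes $\Lambda_V(t)$ lower semicontinuous in $V\in L^1_{\rm loc}$. For (d), use $\Delta|x|=2/|x|$ on $\mathbb R^3$.
\end{proof}

The constant $C_n$ in Theorem~\ref{thm:main} must tend to infinity with $n$. To see this, fix $A>0$ and a smooth $\zeta$ which is the identity on $[0,2]$ and constant on $[3,\infty)$. On $\mathbb R\times\mathbb R^m$ let $\theta:=x_1-A\zeta(|x'|^2/m)$ and $W:=\frac12\Delta\cos\theta$. For large $m$ we have $\Lambda_W\le2$ and $\partial_1W=\frac12\sin\theta+A\zeta'\cos\theta+O_A(1/m)$. Apply the theorem, using cut-offs, to $V=-\delta W$ and $f=e^{Ax_1}$, and let $\delta\downarrow0$. This gives
\[
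\int_0^1\E_0\,\partial_1W(X_s+sAe_1)\,ds\le2C_{m+1}.
\]
As $m\to\infty$ the left side tends to $A\int_0^1e^{-s/2}ds$, by the law of large numbers, and $A$ is arbitrary.

\section{Characterizations of the potential and of Ricci curvature}\label{sec:char}

Suppose \eqref{main} holds for $f=1$ at all times $s\le t$, with $c(s)\le c$. Then $\Phi_s:=\log P^V_s1$ is $c$-Lipschitz. The function $P^V_s1$ is a positive continuous weak solution of $\partial_su=\frac12\Delta u-Vu$ with initial value $1$. By the chain rule, justified by mollification in charts, $\partial_s\Phi=\frac12\Delta\Phi+\frac12|\nabla\Phi|^2-V$. Averaging over $[0,t]$ gives
\begin{equation}\label{nec}
V=\tfrac12\Delta\phi-\Phi_t/t+W,\qquad\Lip\phi,\ \Lip\Phi_t\le c,\qquad0\le W\le c^2/2.
\end{equation}
No curvature bound has been used here.

\begin{theorem}\label{thm:nec}
Suppose $\Ric\ge2K$. If \eqref{main} holds for $f=1$ at all times $s\le t$ with $c(s)\le c$, then
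\[
\Lambda_V(t)\le2c+2e^{K^-t}\sqrt t\,c^2.
\]
Consequently \eqref{main} holds with some function $c$ that is bounded on bounded intervals if and only if $V=\frac12\Delta\phi+\psi$ for Lipschitz functions $\phi$ and $\psi$.
\end{theorem}

\begin{proof}
The standard bound $\Lip P_sW\le e^{K^-s}s^{-1/2}\|W\|_\infty$ and \eqref{U} give $\Lambda_W(t)\le2e^{K^-t}\sqrt t\,c^2$. The first claim follows from \eqref{nec}, and the second from the first and Theorem~\ref{thm:main}.
\end{proof}

In particular $c\ge\Lambda_V(t)/8$ whenever $t(K^-+\Lambda_V(t)^2)\le1$. In this range the constant of Theorem~\ref{thm:main} is therefore optimal among non-decreasing functions, for each individual potential, up to a factor depending on $n$.

\begin{theorem}\label{thm:ric}
For $K\in\mathbb R$ the following are equivalent:
\begin{itemize}
\item[\rm(1)] $\Ric\ge2K$ and $\Lambda_V(t)\to0$ as $t\downarrow0$;
\item[\rm(2)] inequality \eqref{main} holds for some function $c$ with $c(t)\to0$ as $t\downarrow0$.
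\end{itemize}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:nec} it suffices to deduce $\Ric\ge2K$ from (2). Fix a unit vector $v\in T_oM$ and put $\gamma(r):=\exp_o(rv)$. Let $w$ be a bounded $1$-Lipschitz function which, near a small closed ball $D$ about $o$, is the signed distance to a small piece of the hypersurface $\exp_o(v^\perp)$. Thus $w$ is smooth with $|\nabla w|=1$ on $D$, and $\Hess w(o)=0$. Moreover $w(\gamma(r))=r$, and $\gamma$ is an integral curve of $\nabla w$.

Take $f=e^{aw/t}$ with $a>0$ small and fixed. As $t\downarrow0$, (2) gives
\begin{equation}\label{lip}
\Lip\log P^V_tf\le e^{-Kt}a/t+c(t)=a/t-Ka+o(1).
\end{equation}
Let $x=\gamma(r)$ with $r\ge0$ small. For some $\delta>0$ and small $t$, the probability of leaving $D$ before time $t$ is at most $e^{-4\delta/t}$. Also $P_t^{2V}1$ is bounded, by Khasminskii's lemma. For $a$ small enough, the Cauchy-Schwarz inequality and Girsanov's theorem therefore give
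\[
\frac{P^V_tf(x)}{f(x)}=e^{a^2/2t}\,\widetilde\E\Big[\exp\int_0^t\Big(\frac a{2t}\Delta w-V\Big)(X_s)\,ds;\ X_{[0,t]}\subset D\Big]+O(e^{-\delta/t}),
\]
where under $\widetilde\E$ the process has drift $a\nabla w/t$ until it leaves $D$. Under this law $X_{st}\to\gamma(r+as)$ in probability, uniformly in $s\in[0,1]$.

Formula \eqref{ito} is local, so it applies to the decomposition \eqref{nec}, in which now $c=\sup_{s\le t}c(s)\to0$. It shows that under $\widetilde\E$, up to the exit time, $\int V(X_s)ds$ is the sum of a martingale with bracket at most $c^2t$ and a term bounded by $c(\operatorname{diam}D+a+ct)+\sup_D|\Phi_t|$. Both bounds tend to zero. Hence
\[
\log P^V_tf(\gamma(r))=\frac{ar}t+\frac{a^2}{2t}+\frac12\int_r^{r+a}\Delta w(\gamma(s))\,ds+o(1).
\]
Comparing the points $\gamma(r)$ and $o$ by means of \eqref{lip}, we obtain
\[
\frac12\int_0^a\big(\Delta w(\gamma(s+r))-\Delta w(\gamma(s))\big)\,ds\le-Kar.
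\]
Dividing by $ar$ and letting $r,a\downarrow0$ gives $\langle\nabla\Delta w,\nabla w\rangle(o)\le-2K$. By Bochner's formula the left side equals $-\Ric(v,v)$.
\end{proof}

The condition $c(t)\to0$ cannot be weakened to boundedness. On a compact manifold, \eqref{free} gives $|\nabla P_tf|\le C_Mt^{-1}P_t|f|$ for $t\le1$. A convex combination of this, with weight $O(t)$, and the classical gradient estimate gives \eqref{main} for $V=0$, $t\le1$ and any $K$, with $c$ bounded.

We have not determined the rate at which $C_n$ grows. It would also be natural to ask whether Theorem~\ref{thm:main} extends to $\mathrm{RCD}(K,N)$ spaces, the setting of \cite{Gun19}.

\end{document}
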